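\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\pia}{\Pi\mathrm A}
\newcommand{\ppia}{\mathrm{P\Pi A}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
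\DeclareMathOperator{\st}{st}

\title{Finiteness properties of palindromic automorphism groups\\ and palindromic Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit finite presentation for the palindromic automorphism group of every right-angled Artin group, show that this group is of type VF, and compute its virtual cohomological dimension. We then determine exactly when the palindromic Torelli group is finitely generated. For the free group of rank $n$, this happens if and only if $n\neq3$.
\end{abstract}

\section{Introduction}

Let $\G$ be a finite simplicial graph on the vertices $V=\{v_1,\dots,v_n\}$. Its \emph{right-angled Artin group} is
\[A_\G=\la V\mid [v_i,v_j]=1\text{ whenever $v_i$ and $v_j$ are adjacent}\ra .\]
An automorphism of $A_\G$ is \emph{palindromic} if it sends every vertex to a word that reads the same in both directions. Fullarton and Thomas \cite{FT} showed that these automorphisms form a group $\pia_\G$. It has finite index in the centraliser $C_\G(\iota)$ of the automorphism $\iota$ that inverts every vertex. For a free group it is the group $\pia_n$ of Collins \cite{Col}, and for $\Z^n$ it is commensurable with the level 2 congruence subgroup $\Lambda_n[2]$ of $\GL(n,\Z)$.

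The main theorem of \cite{FT} is that $\pia_\G$ is finitely generated. To state it, write $u\le v$, and say that $v$ \emph{dominates} $u$, if $\lk(u)\subset\st(v)$. Vertices that dominate each other form a \emph{domination class}. A class is \emph{abelian} if it contains an edge, and \emph{free} otherwise. Let $\iota_i$ invert $v_i$, and for distinct vertices $v_i\le v_j$ let $P_{ij}$ send $v_i$ to $v_jv_iv_j$; all other vertices are fixed. The theorem says that the $\iota_i$ and $P_{ij}$ generate the pure palindromic automorphism group $\ppia_\G$, and that $\pia_\G=\ppia_\G\rtimes D_\G$, where $D_\G$ is the group of symmetries of $\G$.

Our first result finds the relations among these generators, and gives the higher finiteness properties. Index the vertices so that each class is an interval, and so that $i<j$ whenever $v_j$ strictly dominates $v_i$. Put $U_i=\{v_j: j>i,\ v_i\le v_j\}$, and let $\omega(U)$ be the largest size of a clique in $U\subset V$.

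\begin{maintheorem}\label{A}
For every $\G$, the groups $\pia_\G$ and $C_\G(\iota)$ are of type VF, and have virtual cohomological dimension $\omega(U_1)+\dots+\omega(U_n)$. A complete set of relations for $\ppia_\G$ consists of all well-defined instances of the following:
\begin{enumerate}
\item[\rm(R1)] $\iota_i^2=[\iota_i,\iota_j]=1$, and $\iota_kP_{ij}\iota_k$ equals $P_{ij}^{-1}$ if $k\in\{i,j\}$ and $P_{ij}$ otherwise;
\item[\rm(R2)] $[P_{ij},P_{kl}]=1$ if $i\notin\{k,l\}$ and $k\ne j$;
\item[\rm(R3)] $[P_{ij},P_{ik}]=1$ if $v_j$ and $v_k$ are adjacent;
\item[\rm(R4)] $P_{jk}P_{ij}P_{jk}^{-1}=P_{ik}P_{ij}P_{ik}$ if $i,j,k$ are distinct;
\item[\rm(R5)] $(P_{ji}P_{ki}^{-1}P_{ik}P_{ij}P_{kj}P_{jk}^{-1})^2=1$ if $v_i,v_j,v_k$ are distinct and lie in one abelian class.
\end{enumerate}
\end{maintheorem}

The two extreme cases were known. For free groups, Collins \cite{Col} found a presentation and Glover--Jensen \cite{GJ} obtained the dimension $n-1$. For $\Z^n$, the presentation is due to Fullarton \cite{Ful}, and the dimension $\binom n2$ to Borel--Serre \cite{BS}.

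It is harder to decide whether finite generation passes to the \emph{palindromic Torelli group} $\PI_\G$, the kernel of the action of $\pia_\G$ on $H_1(A_\G;\Z)$. We write $\PI_n$ for this group when $A_\G$ is free of rank $n$. Infinite generating sets were found for $\PI_n$ in \cite{Ful} and for $\PI_\G$ in \cite{FT}. Jensen--McCammond--Meier \cite{JMM} showed that $\PI_n$ is not homologically finite for $n\ge3$. To our knowledge, finite generation of $\PI_n$ has not been decided for any $n\ge3$.

\begin{maintheorem}\label{B}
The group $\PI_n$ is finitely generated if and only if $n\ne3$.
\end{maintheorem}

The corresponding question for the hyperelliptic Torelli group of a surface of genus at least 3 appears to be open. Luo--Watanabe \cite{LW} have recently shown that the abelianisation of that group is finitely generated.

Theorem~\ref{B} extends to all graphs. A \emph{fork} in $\G$ is a triple $(u;b,c)$ of distinct vertices such that $u\le b$, $u\le c$, and $b$ is not adjacent to $c$. It is \emph{filled} if some fourth vertex $y$ satisfies $u\le y$, $y\le b$ and $y\le c$.

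\begin{maintheorem}\label{C}
The group $\PI_\G$ is finitely generated if and only if every fork in $\G$ is filled. If some fork is not filled, then $H_1(\PI_\G;\Q)$ is infinite-dimensional.
\end{maintheorem}

We prove Theorem~\ref{A} in Section~\ref{pal}, by decomposing $\ppia_\G$ into arithmetic groups and Fouxe-Rabinovitch groups. This is the strategy that Day--Wade \cite{DW} and Day--Sale--Wade \cite{DSW} used for $\Out(A_\G)$. We view palindromic automorphisms as automorphisms of free products of involutions, following Piggott--Ruane \cite{PR}.

Theorem~\ref{B} is proved in Section~\ref{free}, using tools from Section~\ref{tame}. We first show that the conjugates of any element of $\PI_n$ by the powers of one $P_{ij}$ lie in a finitely generated subgroup of $\PI_n$. In homology, statements of this kind were combined with bounded generation by Gaifullin \cite{Gai} and by Luo--Watanabe \cite{LW}. For the group itself that combination is not enough, and we also need a generation theorem for the stabiliser of a homology class and a separate argument in rank two. Ershov--He \cite{EH} and Church--Ershov--Putman \cite{CEP} used the Bieri--Neumann--Strebel invariant to prove finite generation of subgroups of Torelli groups, and we use it as well. Our obstruction in rank three comes from $2\times2$ matrices over a polynomial ring, in the spirit of Bachmuth--Mochizuki \cite{BM} and Krsti\'c--McCool \cite{KM}. Theorem~\ref{C} is proved in Section~\ref{general}.

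The proofs of Theorems~\ref{B} and~\ref{C} use compactness, and do not produce explicit finite generating sets. We do not address finite presentability of $\PI_\G$.

\section{Preliminaries}\label{prelim}

In Section~\ref{decomp} we split $\ppia_\G$ into pieces, one for each domination class, and in Section~\ref{cox} we describe the pieces that come from free classes. Automorphisms are composed as functions. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^gx=gxg^{-1}$, and for subsets we put ${}^CX=\{{}^cx:c\in C,\ x\in X\}$. The \emph{reverse} of $w\in A_\G$ is $w^\rev=\iota(w)^{-1}$. If $w$ is a word in the other vertices that dominate a vertex $u$, then $\phi_{u,w}\in\ppia_\G$ sends $u$ to $wuw^\rev$ and fixes the other vertices.

We use the results of \cite{FT} quoted in the introduction, and the inclusion $\PI_\G\le\ppia_\G$. Recall also that $\ppia_n$ maps onto $\Lambda_n[2]$, and that $\Lambda_n[2]$ is transitive on the primitive vectors in each class modulo 2. Finally, $\PI_1=\PI_2=1$. Indeed, by Nielsen's theorem an element of $\PI_2$ is inner, and no non-trivial inner automorphism of $F_2$ commutes with $\iota$.

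\subsection{A semidirect product decomposition}\label{decomp}

Let $X$ be a domination class with $m$ vertices. The vertices outside $X$ that dominate it form two sets: $Z_X$, whose members are adjacent to all of $X$, and $\Delta_X$, whose members are adjacent to none of $X$. A vertex of $Z_X$ is adjacent to every other vertex dominating $X$, and $\Delta_X$ is empty if $X$ is abelian. So the vertices dominating $X$ generate $\Z^{Z_X}\times\Z^m$ if $X$ is abelian, and $\Z^{Z_X}\times(F_m*H_X)$ if $X$ is free, where $H_X=A_{\Delta_X}$.

Let $\Pi_X$ be generated by the $\iota_i$ and $P_{ij}$ with $v_i\in X$. For a right-angled Artin group $H$, possibly trivial, let $\Pi(m,H)\le\Aut(F_m*H)$ be generated by the $\iota_i$ and $P_{ij}$ that move a basis element of $F_m$. Let $\T(m,H)$ be its subgroup acting trivially on homology.

\begin{lemma}\label{split}
Let $X_1,\dots,X_r$ be the domination classes, in order. Then
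\[\ppia_\G=\Pi_{X_1}\rtimes(\Pi_{X_2}\rtimes(\cdots\rtimes\Pi_{X_r})).\]
For a class $X$ with $m$ vertices, $\Pi_X$ is $\Z^{m|Z_X|}\rtimes\Lambda_m[2]$ if $X$ is abelian, and $\Z^{m|Z_X|}\rtimes\Pi(m,H_X)$ if $X$ is free. These splittings restrict to the subgroups acting trivially on $H_1(A_\G;\Z)$ and on $H_1(A_\G;\Z/3)$.
\end{lemma}

\begin{proof}
Relations (R1)--(R5) are checked directly. By (R1), (R2) and (R4), each $\Pi_{X_i}$ is normalised by the later ones. Every generator preserves $\la X_2\cup\dots\cup X_r\ra$. Restriction to this subgroup kills $\Pi_{X_1}$, is injective on $\la\Pi_{X_2},\dots,\Pi_{X_r}\ra$, and respects both conditions on homology. The first splitting follows by induction. In $\Pi_X$, the $P_{ij}$ with $v_j\in Z_X$ generate a free abelian normal subgroup of rank $m|Z_X|$. Killing the central factor $\Z^{Z_X}$ gives the second splitting.
\end{proof}

\subsection{Free products of involutions}\label{cox}

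Let $E=F_m*H$, where $F_m$ has basis $x_1,\dots,x_m$. Form $\widehat E=E\rtimes\la s_0\ra$, where the involution $s_0$ acts as $\iota$, and put $s_i=x_is_0$. Then
\[\widehat E=\widehat H*\la s_1\ra*\dots*\la s_m\ra,\qquad\text{where }\widehat H=H\rtimes\la s_0\ra .\]
The group $\Pi(m,H)$ acts on $\widehat E$, fixing $\widehat H$. Let $E_i$ be generated by $H$ and the $x_k$ with $k\ne i$, and let $\widehat E_i=\la E_i,s_0\ra$. For $w\in\widehat E_i$, let $\kappa_i(w)$ send $s_i$ to $w^{-1}s_iw$ and fix $\widehat E_i$. Then $\kappa_i$ is an injective homomorphism, $\kappa_i(s_0)=\iota_i$, and $\kappa_i(w^{-1})=\phi_{x_i,w}$ for $w\in E_i$. We put
\[\sigma_i^j=\kappa_i(s_j),\quad K_i=\kappa_i(\widehat E_i),\quad C_i=\kappa_i([E_i,E_i]),\quad C_{ij}=\kappa_i([E_{ij},E_{ij}]),\]
where $E_{ij}=E_i\cap E_j$. The $K_i$ generate $\Pi(m,H)$, and $K_i\cap\T(m,H)=C_i$. We call the groups $C_{ij}$ the \emph{faces} of $C_i$. Two identities will be used often:
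\begin{gather}
{}^\alpha\kappa_i(w)=\kappa_i(\alpha(w))\quad\text{if $\alpha$ fixes $s_i$ and preserves $\widehat E_i$},\label{K1}\\
[\kappa_i(w)\kappa_j(w),\sigma_j^i]=1\quad\text{if $w$ involves neither $s_i$ nor $s_j$}.\label{K2}
\end{gather}

\section{Palindromic automorphisms}\label{pal}

In this section we prove Theorem~\ref{A}. We obtain the presentation in Section~\ref{pres}, and the remaining statements in Section~\ref{vf}.

\subsection{A finite presentation}\label{pres}

For a free product $G_0*\dots*G_m$ and $g\in G_j$ with $j\ne i$, let $\alpha_i(g)$ conjugate $G_i$ by $g$ and fix the other factors. These automorphisms generate the \emph{Fouxe-Rabinovitch group}. It has the following defining relations (see \cite[Proposition 1.1]{Gri}):
\begin{enumerate}
\item[(a)] $\alpha_i$ is a homomorphism on each $G_j$;
\item[(b)] $[\alpha_i(g),\alpha_k(h)]=1$ if $i\ne k$, $g\notin G_k$ and $h\notin G_i$;
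\item[(c)] $[\alpha_i(g)\alpha_k(g),\alpha_i(h)]=1$ if $g\in G_j$, $h\in G_k$ and $i,j,k$ are distinct.
\end{enumerate}
We take $G_0=\widehat H$ and $G_i=\la s_i\ra$, so that $\alpha_i=\kappa_i$ for $i\ge1$.

\begin{lemma}\label{FR}
The group $\Pi(m,H)$ is presented by {\rm(R1)--(R4)}.
\end{lemma}

\begin{proof}
Let $\Pi'$ be presented by the generators and relations above that do not involve $\alpha_0$. It maps onto $\Pi(m,H)$. To show that this map is injective, we define a left inverse on the Fouxe-Rabinovitch group by sending $\alpha_0(s_j)$ to the involution $\beta_j=\prod_{i\ne0,j}\alpha_i(s_j)$ of $\Pi'$.

We check the relations involving $\alpha_0$. Suppose $k\ne0,j$ and $l\ne0,k$. Then $\beta_j$ commutes with $\alpha_k(s_l)$. This follows from (b) if $l=j$. Otherwise, apply (c) to the factor $\alpha_k(s_j)\alpha_l(s_j)$ of $\beta_j$, and (b) to the other factors. This verifies (b). For (c), note that $\beta_j\alpha_k(s_j)=\prod_{i\ne0,j,k}\alpha_i(s_j)$. Each factor commutes with $\beta_k$ by what we just proved, and with $\alpha_k(\widehat H)$ by (b). So $\Pi'=\Pi(m,H)$.

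Now (R1) and (R3) imply that $\kappa_i$ is a homomorphism on $\widehat E_i$, which gives (a). Relations (R1), (R2) and (R4) imply \eqref{K1} for $\alpha=\iota_k$ and $\alpha=P_{kl}$ with $i\notin\{k,l\}$, and so for all products of these. Both (b) and (c) are instances of \eqref{K1} for such products.
\end{proof}

\begin{proof}[Proof of the presentation in Theorem~\ref{A}]
For an abelian class of size $m$, relations (R1)--(R5) include the presentation of $\Lambda_m[2]$ in \cite[Corollary 1.1]{Ful}; see also \cite[Theorem 4.1]{FT}. For a free class we have Lemma~\ref{FR}. The factor $\Z^{m|Z_X|}$ of $\Pi_X$ is presented by (R2) and (R3), and (R1)--(R4) give the action of the remaining generators of $\Pi_X$ on it. Finally, (R1), (R2) and (R4) give the action of the later groups on $\Pi_X$. Now apply Lemma~\ref{split}.
\end{proof}

\subsection{Type VF and virtual cohomological dimension}\label{vf}

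For $P\le\Aut(A_\G)$, let $P[3]$ be the subgroup acting trivially on $H_1(A_\G;\Z/3)$. It is torsion-free, because the level 3 subgroup of $\GL(n,\Z)$ and the kernel of $\Aut(A_\G)\to\GL(n,\Z)$ are torsion-free \cite{Wad}.

\begin{lemma}\label{dim}
Let $H=A_\Delta$. Then $\Pi(m,H)[3]$ is of type F. Its cohomological dimension is at most $m\,\omega(\Delta)$ if $\Delta\ne\emptyset$, and at most $m-1$ if $\Delta=\emptyset$.
\end{lemma}

\begin{proof}
The group $\Pi(m,H)$ maps onto the image of the Fouxe-Rabinovitch group in $\Out(\widehat E)$. The kernel is the centre of $\widehat H$, which is trivial unless $H=1$. This image acts cocompactly and rigidly on a contractible complex, the spine of the outer space of Guirardel--Levitt \cite{GL}. The stabiliser of a $d$-simplex has finite index in $\prod_iG_i^{e_i}/Z(G_i)$, for some $e_i\ge1$ with $\sum_i e_i\le2m-d$ \cite[Section 3]{DSW}. In particular $1\le e_0\le m-d$.

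The group $\widehat H$ acts properly and cocompactly on the universal cover of the Salvetti complex of $H$. So the stabiliser in $\Pi(m,H)[3]$ acts freely and cocompactly on a product of $e_0$ copies of this cover. It is therefore of type F and of dimension at most $(m-d)\omega(\Delta)$. By \cite[Section 7.3]{Geo}, the group $\Pi(m,H)[3]$ is of type F and has dimension at most the maximum of $d+(m-d)\omega(\Delta)$ over $0\le d\le m-1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
The group $\Lambda_m[2]\cap\GL(m,\Z)[3]$ is of type F and has dimension $\binom m2$ \cite{BS}. By Lemmas~\ref{split} and~\ref{dim}, the group $\ppia_\G[3]$ is an iterated extension of groups of type F, so it is of type F. A class $X$ of size $m$ contributes to its dimension at most $m|Z_X|$ plus one of $\binom m2$, $m\,\omega(\Delta_X)$ and $m-1$. In each case this total equals $\sum_{v_i\in X}\omega(U_i)$.

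For the lower bound, let $\Theta$ be generated by the $P_{ij}$ with $v_j\in U_i$. As in Lemma~\ref{split}, it is an iterated semidirect product of the groups $\{\phi_{v_i,w}:w\in A_{U_i}\}\cong A_{U_i}$. Rational cohomological dimension is additive in extensions of groups of type F \cite[Theorem 5.5]{Bie}, so that of $\Theta$ is $\sum_i\omega(U_i)$. The result follows, since $\ppia_\G$ has finite index in $\pia_\G$ and in $C_\G(\iota)$.
\end{proof}

\section{Tame sets and commutator subgroups}\label{tame}

Here we set up the language for Theorems~\ref{B} and~\ref{C}, and prove two lemmas about the groups $C_i$. These groups are infinitely generated in general, but they lie in finitely generated subgroups of $\T(m,H)$ once $m\ge4$.

\subsection{Tame and controlled sets}

Let $N$ be a normal subgroup of a group $G$. A subset of $N$ is \emph{tame} if it lies in a finitely generated subgroup of $N$. A subset $C$ of $G$ is \emph{controlled} if ${}^Ce$ and ${}^{C^{-1}}e$ are tame for every $e\in N$. In that case ${}^CX$ is tame for every tame $X$. Finite sets and tame sets are controlled, and so are finite products of controlled sets.

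\begin{lemma}\label{norm}
Let $A,L\le G$ and $X\subset N$. Suppose $L$ is generated by involutions $\sigma$ with ${}^\sigma A\subset\la X\ra A$. Then $N'=\la{}^{AL}X\ra$ is normalised by $A$ and $L$, and $N'A$ is normalised by $L$. In particular, $\la A,L,X\ra=N'AL$.
\end{lemma}

\begin{proof}
Clearly $A$ normalises $N'$. For $a\in A$ write $\sigma a=xa'\sigma$, with $x\in\la X\ra\le N'$ and $a'\in A$. Then ${}^{\sigma aL}X={}^{xa'L}X\subset N'$, so $L$ normalises $N'$. The other claims follow.
\end{proof}

\subsection{Two lemmas on commutator subgroups}

We use the following criterion, which combines \cite[Theorem B1]{BNS} with Brown's description \cite{Bro} of the Bieri--Neumann--Strebel invariant. Let $\Omega$ be finitely generated, and let $\Omega_0$ be a normal subgroup with abelian quotient. If $\Omega_0$ is not finitely generated, then $\Omega$ acts isometrically on an $\R$-tree, fixing an end and preserving no line, and the Busemann character $\chi\colon\Omega\to\R$ of this end is non-zero and vanishes on $\Omega_0$.

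\begin{lemma}\label{op}
Let $H=A_\Delta$. Suppose that for each ordered pair $p,q$ of distinct non-adjacent vertices we have chosen a third vertex $y$ dominated by both. Let $\Phi$ be generated by the corresponding automorphisms $\phi_{y,w}$ with $w=[p^{\pm2},q^{\pm1}]$. Then $[H,H]$ is generated by the $\Phi$-orbits of finitely many elements.
\end{lemma}

\begin{proof}
It suffices to show that $[H,H]\rtimes\Phi$ is finitely generated. If it is not, then $H\rtimes\Phi$ acts on a tree as above. Inverting a vertex permutes the generators of $\Phi$, so we may assume $\chi\ge0$ on $\Delta$. Choose a vertex $p$ with $\chi(p)>0$ maximal, and let $\ell$ be its axis.

Let $h$ be a Busemann function increasing towards the fixed end, so that $h(gx)=h(x)+\chi(g)$. Put $\beta(g)=\inf h(\ell\cap g\ell)$. Then $\beta(g)=-\infty$ exactly when $g\ell=\ell$. Moreover $\beta(g^{-1})=\beta(g)-\chi(g)$, and
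\[\beta(gg')\le\max\{\beta(g),\ \chi(g)+\beta(g')\},\]
with equality if the two terms differ. If $\phi\in\Phi$ fixes $p$, then it preserves $\ell$, and so $\beta(\phi(g))=\beta(g)$.

Choose a vertex $q$ with $\beta(q)$ maximal, and suppose $\beta(q)$ is finite. Then $q$ does not commute with $p$. Let $y$ be the vertex chosen for $p,q$, and let $w=[p^2,q]$. We find $\beta(w)=\beta(q)+2\chi(p)$ and $\beta(w^\rev)\le\beta(q)$. Hence $\beta(yw^\rev)\le\beta(q)+\chi(p)<\beta(w)$, and so
\[\beta(y)=\beta(wyw^\rev)=\beta(w)>\beta(q),\]
a contradiction. Thus $H$ preserves $\ell$. As $\ell$ is its only invariant line, $H\rtimes\Phi$ preserves $\ell$ too, which is again a contradiction.
\end{proof}

\begin{corollary}\label{Ctame}
Let $m\ge4$. In $\Pi(m,H)$, the group $C_i$ lies in a subgroup generated by finitely many elements of $C_1\cup\dots\cup C_m$. In particular, it is tame in $\T(m,H)$.
\end{corollary}

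\begin{proof}
Apply Lemma~\ref{op} to $E_i$, choosing each $y$ among the $m-1\ge3$ generators $x_j$ with $j\ne i$, and use \eqref{K1}.
\end{proof}

The second lemma says that $C_i$ can be recovered from its faces.

\begin{lemma}\label{faces}
Let $m\ge4$. Suppose $\mathcal Z\le\Pi(m,H)$ contains $C_j$, $C_{ij}$ and $\kappa_i((s_js_ks_l)^2)$ for all distinct $j,k,l\in\{1,\dots,m\}\setminus\{i\}$. Then $\mathcal Z$ contains $C_i$.
\end{lemma}

\begin{proof}
All indices below differ from $i$. Put $J_j=[E_{ij},E_{ij}]$, and let $Z$ be the group of $w\in[E_i,E_i]$ with $\kappa_i(w)\in\mathcal Z$. By hypothesis and \eqref{K1}:
\begin{enumerate}
\item[(a)] $Z$ contains every $J_j$;
\item[(b)] $Z$ is invariant under $\phi_{x_j,w}$ for all $j$ and all $w\in J_j$.
\end{enumerate}
Let $x=x_j^{\pm1}$, and let $y$ be a standard generator of $E_{ij}$ or its inverse. Then $[x,y]$ lies in some $J_k$, so it lies in $Z$. By (b) we may replace $x$ in $[x,y]$ by $w^\rev xw$, for any $w\in J_j$. The result is
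\[w^\rev\cdot{}^x[w,y]\cdot[x,y]\cdot{}^y(w^\rev)^{-1},\]
so ${}^x[w,y]\in Z$. The elements $[w,y]$ generate $[J_j,E_{ij}]$, and hence ${}^x[J_j,E_{ij}]\le Z$. Modulo $[J_j,E_{ij}]$, the group $J_j$ is generated by commutators $[y,z]$ of standard generators. If $y$ or $z$ lies in $H$, then ${}^x[y,z]$ lies in some $J_k$. Thus
\begin{equation}\label{side}
{}^xJ_j\le Z\quad\text{provided that ${}^x[x_k^{\pm1},x_l^{\pm1}]\in Z$, for some signs, for all $k,l\ne j$.}
\end{equation}
We now use the identities
\begin{equation}\label{cube}
xyzx^{-1}y^{-1}z^{-1}=[x,y]\cdot{}^y[x,z]\cdot[y,z]={}^x[y,z]\cdot[x,z]\cdot{}^z[x,y].
\end{equation}
For $(x,y,z)=(x_k,x_j^{-1},x_l)$ the left side is $(s_ks_js_l)^2$, which lies in $Z$. The first identity and \eqref{side} then give:
\begin{enumerate}
\item[(c)] for each $j$, the group $Z$ contains the conjugate of $J_j$ by $x_j$ or by $x_j^{-1}$.
\end{enumerate}

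Now let $Z$ be any subgroup satisfying (a)--(c). Apply the second identity in \eqref{cube} with $x=x_j^{\pm1}$, and with $y=x_k^{\pm1}$ and $z=x_l^{\pm1}$ signed as in (c). It gives ${}^x[y,z]\in Z$. By \eqref{side}, condition (c) therefore holds for both signs.

We claim that $Z'=u^{-1}Zu$ satisfies (a)--(c) whenever $u$ is a standard generator of $E_i$ or its inverse. Fix $j$. If $u\ne x_j^{\pm1}$, then $u$ normalises $J_j$ and is fixed by $\phi_{x_j,w}$, and $ux_j=[u,x_j]x_ju$. This gives all three conditions for $j$. If $u=x_j^{\pm1}$, then (a) for $Z'$ is (c) for $Z$, and (c) for $Z'$ follows from (a) for $Z$. Also $\phi_{x_j,w}(u)\in J_juJ_j$, while $J_j\le Z\cap Z'$, and this gives (b).

Hence every conjugate of $Z$ contains every $J_j$. So $Z$ contains their normal closure, which is $[E_i,E_i]$.
\end{proof}

\section{The palindromic Torelli group of a free group}\label{free}

In Section~\ref{frames} we find generators for the stabiliser of a homology class. In Sections~\ref{roots} and~\ref{ranktwo} we show that, for $n\ge4$, certain cyclic subgroups and a copy of $\ppia_2$ are controlled. We prove Theorem~\ref{B} in Section~\ref{proofB}.

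\subsection{The stabiliser of a homology class}\label{frames}

Let $n\ge3$, and take $m=n$ and $H=1$ in Section~\ref{cox}. Then $\widehat E$ is $W=\la s_0\ra*\dots*\la s_n\ra$, and $F_n$ consists of the words of even length. We now treat all $n+1$ indices alike. Thus $W_i=\la s_j:j\ne i\ra$, its even subgroup is $E_i$, and $\kappa_i$, $K_i$, $C_i$ and $C_{ij}$ are defined for all $i$ and $j$, including $0$.

Let $G\le\Out(W)$ be generated by the $\sigma_i^j$. Let $I$ be a set of indices and let $w\in\la s_j:j\notin I\ra$. Then in $G$,
\begin{equation}\label{inner}
\textstyle\prod_{i\in I}\kappa_i(w)\quad\text{equals the map sending $s_j$ to $ws_jw^{-1}$ for $j\notin I$, and fixing the rest.}
\end{equation}
In particular $\sigma_0^j=\prod_{i\ne0,j}\sigma_i^j$, and so $G=\ppia_n/\la\iota\ra$.

Identify $H_1(F_n)$ with $\{a\in\Z^{n+1}:\sum a_i=0\}$ by $s_is_j\mapsto e_i-e_j$, and let $f_i$ be the $i$th coordinate function. The group $G$ acts on this lattice up to sign. The element $\sigma_i^j$ adds $2a_i$ to $a_j$ and negates $a_i$. If $w\in E_i$ has class $z$, then $\kappa_i(w)$ sends $a$ to $a-2a_iz$. We identify $\PI_n$ with the kernel $N$ of this action, and \emph{tame} and \emph{controlled} refer to $N\le G$. Permuting the indices gives automorphisms of $G$ that preserve $N$.

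For $r<n$, the group $\ppia_r$ embeds in $G$ by acting on $x_1,\dots,x_r$. The elements $\kappa_i(w)$ of rank $r$ with $i\ge1$ lift to the elements of the same name. By \eqref{inner},
\begin{equation}\label{lift}
\text{the element $\kappa_0(w)$ of rank $r$ lifts to }\kappa_0(w)\kappa_{r+1}(w)\cdots\kappa_n(w).
\end{equation}

Let $v=e_1-e_0$, and let $G_v$ be the stabiliser of $\pm v$. It contains $Q=\la K_2,\dots,K_n\ra$. Put
\[\tau_i=\kappa_i(s_1s_0),\qquad A=\la\tau_2,\dots,\tau_n\ra\cong\Z^{n-1},\qquad L_\ep=\la\sigma_i^j:i\ge2,\ j\ne\ep\ra\quad(\ep=0,1).\]
Then $Q=\la A,L_\ep\ra$, and $L=L_1$ is a copy of $\ppia_{n-1}$. The group $A$ acts faithfully, as the group of all maps $a\mapsto a+2f(a)v$ with $f(v)=0$. This group of maps is normalised by $G_v$. If $\sigma\in K_i$ with $i\ge2$, and $\tau\in A$, then $[\sigma,\tau]$ lies in $K_i$ and acts as such a map. Hence
\begin{equation}\label{R}
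{}^\sigma\tau\in C_i\la\tau_i\ra\tau .
\end{equation}

Let $G_i=\la\sigma_k^j:j\ne i\ra$. This group normalises $K_i$ and $C_i$, and preserves $\pm f_i$. We call an element $g\in G$ a \emph{frame}, and the coset $S=gG_i$ its \emph{leaf of type $i$}. We put $C_S={}^gC_i$. The frames $g$ and $g\sigma_k^j$ share all their leaves except the one of type $j$. Two leaves are \emph{adjacent} if they belong to a common frame.

The \emph{coordinates} of $g$ are the vector $a=\pm g^{-1}v$, which is primitive and congruent to $e_0+e_1$ modulo 2. The \emph{value} of the leaf $gG_i$ is $|a_i|$. Values are preserved by $G_v$.

We next choose standard leaves. Let $\{\ep,\ep'\}=\{0,1\}$ and $j\ge2$. The \emph{chain} for $(\ep,j)$ is the sequence of frames
\[g_1=1,\quad g_2=\sigma_\ep^j,\quad g_3=\sigma_\ep^j\sigma_\ep^{\ep'},\quad g_4=\sigma_\ep^j\sigma_\ep^{\ep'}\sigma_\ep^j,\quad\dots\]
in $K_\ep$. For $q\ge1$, let $S_q$ be the leaf of $g_q$ of type $\ep'$ if $q$ is odd, and of type $j$ if $q$ is even. Put $S_0=G_j$. The leaves of $g_q$ are then $G_\ep$, $S_{q-1}$ and $S_q$, with coordinates $\pm(1,q-1,-q)$, together with the leaves $G_k$ for $k\notin\{0,1,j\}$, which have value $0$.

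We will use that $\Z$ has stable rank 2. That is, if $(c_1,\dots,c_r,c)$ is primitive and $r\ge2$, then adding suitable multiples of $c$ to the $c_i$ makes $(c_1,\dots,c_r)$ primitive.

\begin{lemma}\label{orbit}
Every leaf of value $q\ge1$ is a $G_v$-translate of the leaf $S_q$ of some chain.
\end{lemma}

\begin{proof}
Let the leaf have type $i$. By parity, there is a chain whose leaf $S_q$ has type $i$. Let $b$ be the type of $S_{q-1}$. For a frame containing the given leaf, consider $c=(a_k)_{k\ne i,b}\in\Z^{n-1}$. Only its entry $a_\ep$ is odd, and $(c,2q)$ is primitive. Multiplying the frame on the right by elements of $G_i$, we may translate $c$ by $2q\Z^{n-1}$, using the $\kappa_i(s_ks_b)$. We may also apply $\Lambda_{n-1}[2]$ to $c$, using the $\sigma_l^k$ with $l\ne i,b$. Neither operation changes $a_i$. So we can make $c$ primitive, and then make it $\pm e_\ep$, with sign opposite to that of $a_i$. The frame then has the same coordinates as $g_q$.
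\end{proof}

\begin{prop}\label{colour}
Let $Q\le G'\le G_v$. Suppose $G'$ contains $C_{S_p}$ for all chains and all $1\le p\le q$. Then $G'$ contains the stabiliser in $G_v$ of each of these leaves. If the hypothesis holds for all $q$, then $G'=G_v$.
\end{prop}

\begin{proof}
We colour the leaves of values $1,\dots,q$ by cosets in $G_v/G'$. The colouring will be $G_v$-equivariant, adjacent leaves will have the same colour, and $G_0$ and $G_1$ will have colour $G'$. Then each $S_p$ has colour $G'$, and the first claim follows. For the second, note that every frame has at least two leaves of non-zero value. So $g$ and $g\sigma_k^j$ share a coloured leaf. All coloured leaves then have the same colour, and so $G'=G_v$.

\emph{Value 1.} By Lemma~\ref{orbit}, such a leaf is $gG_\ep$ with $g\in G_v$, and we give it the colour $gG'$. To see that this is well-defined, note that $G_\ep=K_\ep L_\ep$ and $K_\ep\cap G_v=\la\sigma_\ep^{\ep'}\ra C_\ep$. Here $\sigma_\ep^{\ep'}\in Q$ by \eqref{inner}, and $C_\ep=C_{S_1}$ for some chain. Hence $G_\ep\cap G_v\le G'$.

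Suppose two leaves of a frame have value 1. They have types 0 and 1. Multiplying the frame by $\sigma_0^2$ if necessary, we may assume $a_0=-a_1$. Multiplying by $\kappa_0(w)$ for a suitable even word $w$ in $s_2,\dots,s_n$ then makes all other coordinates zero. The new frame lies in $G_v$ and has the same two leaves, so they have the same colour.

\emph{Value $p\ge2$.} Suppose the leaves of values $1,\dots,p-1$ have been coloured, and call them \emph{low}. We claim that all low leaves adjacent to a leaf $S$ of value $p$ have the same colour. By Lemma~\ref{orbit} we may assume $S=S_p$. Let $i$ be its type.

Let $g\in S$ have coordinates $a$. Call $k$ \emph{active} for $g$ if $p\nmid a_k$. At least two indices are active, since $a$ is primitive and has sum zero. For active $k$, let $\mathcal L(g,k)$ be the set of low leaves of type $k$ of the frames in $gK_i$. Pick $l\ne i,k$. Every element of $K_i$ lies in $C_i\,\kappa_i(s_ks_l)^t\,(K_i\cap G_k)$ for some $t\in\Z$, and $\kappa_i(s_ks_l)$ changes $a_k$ by $\pm2p$. Exactly one $t$ gives a low leaf. Hence $\mathcal L(g,k)$ is a single $C_S$-orbit. As $C_S\le G'$, either all of its members have colour $G'$ or none do.

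Suppose $k$ and $k'$ are both active. Since $n\ge3$, we may choose $l\ne i,k,k'$ and make both leaves low in one frame of $gK_i$. So $\mathcal L(g,k)$ has colour $G'$ if and only if $\mathcal L(g,k')$ does. Also, for a generator $\sigma=\sigma_l^j$ of $G_i$, we have $\mathcal L(g\sigma,k)=\mathcal L(g,k)$ for all active $k\ne j$. Finally, the frame $g_p$ has the low leaf $G_\ep$, of colour $G'$. So every $\mathcal L(g,k)$ has colour $G'$, and the claim follows.

We give $S$ the common colour of its low neighbours. Suppose two leaves of value $p$, of types $i$ and $i'$, lie in a common frame. Choose an active $k$ and an index $l\ne i,i',k$. Multiplying the frame by a power of $\kappa_i(s_ks_l)\in G_i\cap G_{i'}$ produces a common low neighbour. So these leaves have the same colour.
\end{proof}

\begin{corollary}\label{gen}
Let $X$ be the union of the groups $C_i$ and of the groups $C_{S_q}$ for all chains and all $q$. Then $N$ is generated by ${}^{AL}X$ and $L\cap N\cong\PI_{n-1}$. Moreover, $N$ is the normal closure of $C_0,\dots,C_n$ in $G$.
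\end{corollary}

\begin{proof}
By Proposition~\ref{colour}, equation~\eqref{R} and Lemma~\ref{norm}, we have $G_v=\la{}^{AL}X\ra AL$. If $a\in A$ and $l\in L$ satisfy $al\in N$, then $a=1$, because $L$ preserves $\ker f_1$ and no non-trivial element of $A$ does. This proves the first claim. The second follows by induction, using \eqref{lift} and $\PI_2=1$.
\end{proof}

\subsection{Root subgroups}\label{roots}

From now on $n\ge4$, so each $C_i$ is tame by Corollary~\ref{Ctame}. A \emph{root subgroup} is a group $\la\kappa_i(s_js_k)\ra$ with $i,j,k$ distinct. Our aim in this subsection is the following result.

\begin{prop}\label{root}
Every root subgroup is controlled, and so is every $K_i$.
\end{prop}

Let $M$ be the group of $e\in N$ for which ${}^Ae$ is tame. Let $G^\sharp$ be the set of $g\in G_v$ such that ${}^gA\subset XA$ for some tame set $X$. Since $G_v$ normalises the image of $A$, the set $G^\sharp$ is a subgroup. We have $G^\sharp\cap N=M$, so $G^\sharp$ normalises $M$ and $MA$, and acts on $MA/M\cong A$. By \eqref{R}, we also have $Q\le G^\sharp$. In particular, $C_k\le M$ for $k\ge2$.

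Let $Y=\la M,{}^A\F\ra$, where $\F\subset N$ is finite. For a non-zero homomorphism $\chi\colon A\to\R$, put
\[Y(\chi,r)=\la M,\ {}^a\F:\chi(a)>r\ra,\qquad\Omega_\chi=\bigcap_{r\in\R}\big(Y(\chi,r)\cap Y(-\chi,r)\big).\]
Every finite subset of $Y$ lies in some $Y(\chi,r)$, and ${}^aY(\chi,r)=Y(\chi,r+\chi(a))$. It follows that $\Omega_\chi$ is normalised by $A$ and does not depend on the choice of $\F$. If $g\in G^\sharp$ normalises $Y$, then ${}^g\Omega_\chi=\Omega_{g\chi}$. Part (3) of the next lemma is a relative form of an argument of Bieri--Strebel \cite{BSt}.

\begin{lemma}\label{push}
\begin{enumerate}
\item[\rm(1)] Let $Z$ be generated by $\Omega_\chi$ and a finite subset of $Y$. If $Z$ is normalised by some $a\in A$ with $\chi(a)\ne0$, then $Z=\Omega_\chi$.
\item[\rm(2)] If $k\ge2$ and $\chi(\tau_k)\ne0$, then $Y\cap G_k\le\Omega_\chi$.
\item[\rm(3)] If $\Omega_\chi=Y$ for every $\chi$, then $Y=M$.
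\end{enumerate}
\end{lemma}

\begin{proof}
For (1), conjugation by a suitable power of $a$ moves the finite set into any given $Y(\pm\chi,r)$. For (2), let $e\in Y\cap G_k$. Then $[\tau_k^{\pm1},e]\in K_k\cap N=C_k\le M$, so (1) applies to $\la\Omega_\chi,e\ra$.

For (3), identify $A$ with $\Z^{n-1}$, with its Euclidean norm. For each unit vector $\chi$, the set $\F$ lies in a group generated by finitely many elements of $M$ and finitely many sets ${}^a\F$ with $\chi(a)>0$. By compactness of the sphere, there are finite sets $M_0\subset M$ and $A_0\subset A$, and $\delta>0$, such that
\[\F\subset\la M_0,\ {}^a\F:a\in A_0,\ \chi(a)>\delta\ra\quad\text{for every unit vector }\chi.\]
Given $b\in A$ of large norm, take $\chi$ in the direction of $-b$. Then $\|b+a\|<\|b\|$ for each $a$ that appears. So ${}^b\F$ lies in the group generated by ${}^bM_0$ and the sets ${}^{b'}\F$ with $\|b'\|<\|b\|$. By induction, ${}^A\F$ lies in the group generated by the tame set ${}^AM_0$ and a finite set. Thus $\F\subset M$.
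\end{proof}

\begin{proof}[Proof of Proposition~\ref{root}]
We show by induction on $q$ that $C_{S_q}\le M$ for all chains. Proposition~\ref{colour} then gives $G^\sharp=G_v$, so $M=N$ and $A$ is controlled. By symmetry, every root subgroup is then controlled. So is $K_i$, since it is a product of $C_i$, finitely many root subgroups and a finite set.

\emph{The case $q=1$.} Let $Y=\la M,{}^AC_0,{}^AC_1\ra$. By Corollary~\ref{Ctame} and symmetry, each of $C_0$ and $C_1$ lies in a group generated by $M$ and finitely many of its own elements. So $Y$ has the form above. The group $Q$ normalises $Y$, since $Q\subset MAL_\ep$ and $L_\ep$ normalises $C_\ep$.

Let $\rho=\tau_2\cdots\tau_n$. As $Q$ acts on $A$ through $\Lambda_{n-1}[2]$, it suffices to prove $\Omega_\chi=Y$ when $\chi$ is non-zero on $\rho$ and on every $\tau_k$. By Lemma~\ref{push}(2), the faces $C_{1k}$ with $k\ge2$ lie in $\Omega_\chi$. For the remaining face, let $w\in[E_{01},E_{01}]$. Then $\kappa_0(w)\kappa_1(w)\in Q\cap N\le M$ by \eqref{inner}, so $C_{10}\le\la M,C_0\ra$. Lemma~\ref{faces} now gives $C_1\le\la\Omega_\chi,C_0\ra$. By symmetry,
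\[Z:=\la\Omega_\chi,C_0\ra=\la\Omega_\chi,C_1\ra .\]
The elements $\sigma_0^1$ and $\sigma_1^0$ lie in $Q$ and invert $A$, so they normalise $\Omega_\chi=\Omega_{-\chi}$. They also normalise $C_0$ and $C_1$, respectively. Hence their product normalises $Z$, and by \eqref{inner} this product is $\rho$. Lemma~\ref{push}(1) gives $Z=\Omega_\chi$, so $\Omega_\chi=Y$. By Lemma~\ref{push}(3), we have $C_0,C_1\le M$.

\emph{The case $q\ge2$.} Fix the chain for $(\ep,j)$, and put $g=g_q$ and $S=S_q$. Let $i$ and $b$ be the types of $S$ and $S_{q-1}$. By induction and Proposition~\ref{colour}, the stabilisers of $G_\ep$ and $S_{q-1}$ in $G_v$ lie in $G^\sharp$. In particular, $C_{S'}\le M$ for every leaf $S'\ne S$ of $g$. By Corollary~\ref{Ctame}, the group $Y=\la M,{}^AC_S\ra$ has the form above. It is normalised by every element of $G_v$ that fixes both $S$ and $G_\ep$.

Let $a$ be the coordinates of $g$, and let $k\neq l$ range over the indices outside $\{0,1,j\}$. The $f_k$ and $f'=f_i-a_ia_\ep f_\ep$ form a basis of the annihilator of $a$. The elements
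\[\kappa_l(s_ks_b)\qquad\text{and}\qquad\kappa_i(s_ks_b)\,\kappa_\ep(s_ks_b)^{-a_ia_\ep}\]
fix $a$ and lie in $G_i\cap G_\ep$. They add $\pm2f_l$ and $\pm2f'$ to $f_k$, respectively, and fix the other members of the basis. Their conjugates by $g$ normalise $Y$, and $g$ preserves $\pm f_k$. So it suffices to prove $\Omega_\chi=Y$ when $\chi(\tau_k)\ne0$ for all these $k$.

Consider the faces of $C_S$. The face ${}^gC_{ik}$ lies in ${}^gG_k=G_k$, so it lies in $\Omega_\chi$ by Lemma~\ref{push}(2). The faces ${}^gC_{i\ep}$ and ${}^gC_{ib}$ fix $G_\ep$ and $S_{q-1}$, respectively, so they lie in $M$. By Lemma~\ref{faces}, we have $C_S\le\Omega_\chi$. Thus $\Omega_\chi=Y$, and Lemma~\ref{push}(3) gives $C_S\le M$.
\end{proof}

\subsection{A subgroup of rank two}\label{ranktwo}

Since $\Lambda_2[2]$ is virtually free, $\ppia_2$ is not a finite product of cyclic groups, and it needs a separate argument.

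\begin{prop}\label{two}
The group $B=\la\sigma_i^j:i,j\in\{0,1,2\}\ra$ is controlled. In particular, so is $\ppia_2$.
\end{prop}

\begin{proof}
Throughout, $\{i,j,k\}=\{0,1,2\}$, and $l,p$ are distinct indices that are at least 3. Let $N^B$ be the group of $e\in N$ for which ${}^Be$ is tame. Let $\K$ be generated by all the $K_l$ and all the $\kappa_i(s_ls_p)$. Let $M'$ be the normal closure in $G$ of all the $C_l$ and all the $\kappa_i((s_js_ls_p)^2)$.

\emph{Step 1: $B\K$ normalises $N^B$, and $N^B$ contains $C_l$ and $\kappa_i((s_js_ls_p)^2)$.} Let $B_0\trianglelefteq B$ be the group of inner automorphisms of $\la s_0,s_1,s_2\ra$. It is generated by the involutions $\sigma_i^j\sigma_k^j=\prod_l\sigma_l^j$. By \eqref{inner} it lies in $K_3\cdots K_n$, so it is controlled and contained in $\K$.

For $t=s_ls_p$, put $A_t=\la\kappa_0(t),\kappa_1(t),\kappa_2(t)\ra$ and $\mathcal A_t=\la{}^{B_0}A_t\ra$. The element $\sigma_i^j$ commutes with $\kappa_k(t)$ and with $\kappa_i(t)\kappa_j(t)$. It conjugates $\kappa_i(t)$ to $\kappa_i(s_jts_j)$, as does $\prod_l\sigma_l^j\in B_0$. So $B$ normalises $\mathcal A_t$. By \eqref{R}, with $t$ in place of $s_1s_0$, we may apply Lemma~\ref{norm} to $A_t$, $B_0$ and $C_0\cup C_1\cup C_2$. This gives $\mathcal A_t\subset N'A_t$ with $N'$ tame.

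Thus each of the groups $\mathcal A_t$ and $K_l$ is normalised by $B$, is controlled, and meets $N$ in a tame set. These intersections therefore lie in $N^B$. They contain $C_l$ and $\kappa_i(s_jts_j)\kappa_i(t)=\kappa_i((s_js_ls_p)^2)$. If $g$ lies in one of these groups, $e\in N^B$ and $b\in B$, then ${}^{bg}e$ is the conjugate of ${}^be$ by ${}^bg$. Hence ${}^ge\in N^B$.

\emph{Step 2: $\K$ is normal in $G$, and $N\K$ has finite index.} The group $G$ is generated by $\K$, $B$ and the $\sigma_i^l$, and $B$ normalises $\K$. The element $\sigma_i^l$ normalises $K_p$. It lies in $\K\sigma_i^p$, so it conjugates $K_l$ into $\K$. It also conjugates the remaining generators of $\K$ into $\K$. So $\K$ is normal.

Work modulo $\K$. By \eqref{inner}, the elements $\sigma_i^j$ and $\sigma_k^j$ have the same image $\alpha_j$, and $\sigma_0^l\sigma_1^l\sigma_2^l$ is trivial. The element $\sigma_i^l$ commutes with $\sigma_k^j$ and $\sigma_j^k$, hence with $\alpha_j$ and $\alpha_k$. By the product relation it commutes with $\alpha_i$ too, so it is central. Consequently
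\begin{equation}\label{cosets}
G=B\K\la\sigma_i^l,\sigma_k^l\ra\quad\text{for each $i$, $k$ and $l$.}
\end{equation}
The element $\kappa_i((s_js_ks_l)^2)$ of $N$ has image $(\alpha_j\alpha_k)^2$. So $G/N\K$ is abelian and generated by finitely many involutions.

\emph{Step 3: $M'\le N^B$.} We use Step 1 and \eqref{cosets}. The group $C_l$ is normalised by every $\sigma_i^p$, so all its conjugates lie in $N^B$. The element $\kappa_i((s_js_ps_l)^2)$ commutes with $\sigma_k^l$. Its conjugate by $\sigma_i^l$ is $\kappa_i((s_ls_js_p)^2)$, which is also the conjugate of $\kappa_i((s_js_ls_p)^2)$ by $\sigma_l^j\in\K$. So all its conjugates lie in $N^B$ as well.

\emph{Step 4: $[N,\K]\le M'$.} Let $\overline W_i$ be the quotient of $W_i$ by all the relations $(s_js_ls_p)^2=(s_ks_ls_p)^2=1$. In $\overline W_i$, the generator $s_j$ inverts $s_ls_3$, $s_3s_p$ and their product. So the elements $s_ls_p$ generate an abelian group $T$, and every generator of $\overline W_i$ inverts $T$. Hence $(ut)^2=u^2$ whenever $t\in T$ and $u$ has odd length.

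The group $[E_i,E_i]$ is normally generated in $W_i$ by the squares of products of three distinct generators. By Corollary~\ref{gen}, it follows that $N/M'$ is normally generated in $G/M'$ by the three elements $d_i=\kappa_i((s_js_ks_l)^2)$, which modulo $M'$ do not depend on $l$.

Choosing $l\ne p$ puts $d_i$ in $G_p\cap N$, so $[d_i,K_p]\le C_p\le M'$. Conjugation by $\kappa_i(t)$, $\kappa_j(t)$ or $\kappa_k(t)$, where $t=s_ls_p$, multiplies $s_js_ks_l\in\overline W_i$ by an element of $T$. So it fixes $d_i$ modulo $M'$. As $\K$ is normal, Step 4 follows.

\emph{Step 5: $N^B=N$.} By Step 2, the group $N\K$ is finitely generated. Choose a finite set $\F_1\subset N$ with $\la\F_1\ra\K=N\K$. Let $\F$ be the union of $\F_1$ and the conjugates of the $d_i$ by representatives of $G/N\K$. By Step 4, we have $N=\la M',\F\ra$. So there is a finite set $X\subset M'$ with ${}^\sigma\F\subset\la\F,X\ra$ for every generator $\sigma$ of $B$. Induction on word length in $B$ gives ${}^B\F\subset\la\F,{}^BX\ra$, which is tame by Step 3. Hence $N^B$ contains $\F$ and $M'$.
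\end{proof}

\subsection{Proof of Theorem~\ref{B}}\label{proofB}

We first treat rank three.

\begin{lemma}\label{three}
Let $F_3$ have basis $u,b,c$. There is a homomorphism from $\PI_3$ to the additive group $\Q[\mu]$ that sends $\phi_{u,[b^k,c]}$ to a polynomial of degree $k$, for every $k\ge1$.
\end{lemma}

\begin{proof}
Let $R$ be the normal closure of $u$ and $c$. Its abelianisation is a free $\Z[\lambda^{\pm1}]$-module with basis $c,u$, where $\lambda$ acts as conjugation by $b$. The group $\PI_3$ acts linearly on this module, and trivially modulo $\lambda-1$. The automorphism $\iota$ acts by negating the basis and replacing $\lambda$ by $\lambda^{-1}$. Since $\PI_3$ commutes with $\iota$, its matrices have entries in $\Z[\mu]$, where $\mu=\lambda+\lambda^{-1}-2$. So $\PI_3$ maps to the kernel of $\GL(2,\Q[\mu])\to\GL(2,\Q)$. The automorphism $\phi_{u,[b^k,c]}$ maps to the upper unitriangular matrix with corner entry $\lambda^k+\lambda^{-k}-2$, which has degree $k$ in $\mu$.

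By Nagao's theorem \cite[II.1.6]{Ser}, the group $\GL(2,\Q[\mu])$ is the amalgam of $\GL(2,\Q)$ and the upper triangular group over $\Q[\mu]$, along their intersection. Hence the above kernel is a free product of conjugates of the upper unitriangular group $\mu\Q[\mu]$, including this group itself. Project onto that free factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The group $\PI_n$ is trivial for $n\le2$, and $\PI_3$ is not finitely generated by Lemma~\ref{three}. Let $n\ge4$. We show by induction on $r$, for $2\le r\le n$, that $\PI_r$ is tame and that the image of $\ppia_r$ in $G$ is controlled. The case $r=2$ is Proposition~\ref{two}, and the case $r=n$ proves the theorem.

Let $r\ge3$, and apply Corollary~\ref{gen} in rank $r$, lifting everything to $\ppia_r$. By induction and symmetry, $L$ is controlled and $L\cap N$ is tame. By Proposition~\ref{root}, the group $A$ is controlled. The set $X$ consists of conjugates of the $C_i$ of rank $r$ by elements of the groups $K_0$ and $K_1$ of rank $r$. By \eqref{lift}, the former are tame and the latter are controlled. So $X$ is tame, and hence so is $\PI_r$.

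Now let $c\in\Z^r$ be primitive and congruent to $e_1$ modulo 2. By the stable rank condition, adding even multiples of $c_1$ to the other entries makes their greatest common divisor 2. Adding even multiples of these to $c_1$ makes $c_1=\pm1$, and then the other entries can be cleared. So $c$ lies in $\mathcal R\cdot(\pm e_1)$, for a fixed finite product $\mathcal R$ of root subgroups. The stabiliser of $e_1$ in $\Lambda_r[2]$ is the image of $AL$. Therefore
\[\ppia_r=\PI_r\cdot\mathcal R\cdot\{1,\iota_1\}\cdot A\cdot L,\]
which is controlled.
\end{proof}

\section{The palindromic Torelli group of a right-angled Artin group}\label{general}

In Section~\ref{rel} we extend Theorem~\ref{B} to the groups $\T(m,H)$. We combine this with Lemma~\ref{split} to prove Theorem~\ref{C} in Section~\ref{proofC}.

\subsection{Large free classes}\label{rel}

We need a lemma about lattices.

\begin{lemma}\label{lattice}
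Let $m\ge2$. All but finitely many primitive vectors $f\in\Z^m$ with $f\equiv e_1\pmod2$ extend to a basis $f,u_2,\dots,u_m$ such that $u_j\equiv e_j\pmod2$ and both $u_j$ and $f+2u_j$ are shorter than $f$.
\end{lemma}

\begin{proof}
It suffices to arrange $\|u_j\|^2<-\la f,u_j\ra$. Write $u=\pi(u)+\theta(u)f$ with $\pi(u)\perp f$, and put $\delta(u)=\|f\|^2\operatorname{dist}(\theta(u),\Z)$. The lattice $\pi(\Z^m)$ is generated by vectors of length at most 1, so it has a basis of length bounded in terms of $m$. Apply one of finitely many changes of basis to correct the parities, and lift. We obtain a basis $f,u_2,\dots,u_m$ with $u_j\equiv e_j\pmod 2$ and $\|\pi(u_j)\|\le c$, where $c$ depends only on $m$.

Suppose $\|\pi(u)\|\le3c$ and $\delta(u)>18c^2$. Replacing $u$ by $\pm u+2kf$ for a suitable $k\in\Z$, we may assume $-1<\theta(u)<0$. Then
\[-\la f,u\ra-\|u\|^2=|\theta(u)|\,(1-|\theta(u)|)\,\|f\|^2-\|\pi(u)\|^2\ge\delta(u)/2-9c^2>0 .\]
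If $\delta(2u_k)>36c^2$ for some $k$, then this applies to $u_k$, and to one of $u_j$ and $u_j+2u_k$ for each $j\ne k$. In that case we are done.

Otherwise, each $2u_j$ differs by a multiple of $f$ from a bounded vector $w_j\in\Z^m$ for which $\la f,w_j\ra$ is bounded. The numbers $\la f,w_j\ra$ and $\det(f,w_2,\dots,w_m)=\pm2^{m-1}$, together with the $w_j$, determine $f$. So there are only finitely many such $f$.
\end{proof}

\begin{prop}\label{relative}
If $m\ge4$, then $\T(m,H)$ is finitely generated for every right-angled Artin group $H$.
\end{prop}

\begin{proof}
Here \emph{tame} and \emph{controlled} refer to $\T=\T(m,H)$ inside $\Pi(m,H)$. Let $L=\ppia_m$, acting trivially on $H$. For $g\in L$, let $f(g,i)\in\Z^m$ be the covector $f_i\circ g^{-1}$, where $f_i$ is the exponent sum of $x_i$. The stabiliser of $\pm f_i$ in $\Lambda_m[2]$ is the image of $\la\sigma_k^j:j\ne i\ra$, and this group normalises $C_i$. So $f(g,i)$ determines ${}^gC_i$ up to conjugation by $\PI_m$.

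Let $\T_0$ be generated by $\PI_m$ and the groups ${}^gC_i$ with $\|f(g,i)\|\le r$. Here $r$ is larger than the norm of every exception in Lemma~\ref{lattice}. By Theorem~\ref{B} and Corollary~\ref{Ctame}, the group $\T_0$ is tame.

We claim that $\T_0$ contains every ${}^gC_i$, and we induct on $\|f(g,i)\|$. By Lemma~\ref{lattice}, we may choose $g$ so that, for all $j\ne i$, both $f(g,j)$ and $f(g\sigma_j^i,i)=f(g,i)+2f(g,j)$ are shorter than $f(g,i)$. Then $\mathcal Z=g^{-1}\T_0g$ contains $\PI_m$, $C_j$ and ${}^\sigma C_i$, where $\sigma=\sigma_j^i$. For $w\in[E_{ij},E_{ij}]$, identity \eqref{K2} gives
\[\kappa_i(w)={}^\sigma\kappa_i(w)\cdot{}^\sigma\kappa_j(w)\cdot\kappa_j(w)^{-1}\in\mathcal Z .\]
So $\mathcal Z$ contains $C_{ij}$. The elements $\kappa_i((s_js_ks_l)^2)$ lie in $\PI_m$, so Lemma~\ref{faces} proves the claim.

Now let $R=\kappa_1(H)\times\dots\times\kappa_m(H)$, so that $\Pi(m,H)=\la R,L\ra$. If $\sigma\in K_i$ and $\tau\in R$, then $[\sigma,\tau]=\kappa_i(w)$ for some $w$ in the normal closure of $H$. Hence ${}^\sigma R\subset C_iR$. By Lemma~\ref{norm}, we have $\Pi(m,H)=N'RL$, where $N'$ is generated by the sets ${}^{RL}C_i$. Also $RL\cap\T=(R\cap\T)\,\PI_m$, and $R\cap\T\subset C_1\cdots C_m$. Thus $\T$ is generated by ${}^R\T_0$.

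It remains to see that $R$ is controlled. Any $e\in\T$ is a product of elements of the $K_i$, so ${}^eR\subset XR$ for some tame set $X$. Then $[e,\tau]$ lies in the tame set $X(R\cap\T)$ for every $\tau\in R$. So ${}^Re$ is tame.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}\label{proofC}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that every fork is filled. By Lemma~\ref{split}, the group $\PI_\G$ is generated by the groups $\T(m,H_X)$, where $X$ runs over the free classes and $m=|X|$. We show that each of these is tame in $\PI_\G$.

For $m\ge4$ this is Proposition~\ref{relative}. If $m=3$, or if $m=2$ and $\Delta_X\ne\emptyset$, then some fork $(u;b,c)$ with $u,b\in X$ contains all of $X$. A vertex filling it would lie in $X$, so these cases do not occur. If $m=2$ and $\Delta_X=\emptyset$, then the group is $\PI_2=1$.

Finally, let $X=\{u\}$, so that $\T(1,H_X)=\{\phi_{u,w}:w\in[H_X,H_X]\}$. Any two non-adjacent vertices $p,q\in\Delta_X$ give a fork $(u;p,q)$, which is filled by some $y$. This $y$ is not adjacent to $p$, since $y\le q$, and so $y\in\Delta_X$. The automorphisms $\phi_{y,w}$ of Lemma~\ref{op} lie in $\PI_\G$, fix $u$ and preserve $H_X$. That lemma now shows that $\T(1,H_X)$ is tame.

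Conversely, let $(u;b,c)$ be a fork that is not filled. Its three vertices are pairwise non-adjacent. For a vertex $y$, let $A_{\ge y}$ be generated by the vertices dominating $y$. This subgroup is preserved by the generators of $\ppia_\G$. Let $\pi\colon A_{\ge u}\to F_3=\la u,b,c\ra$ kill all other vertices.

Let $y$ be one of the killed vertices. Since $y$ does not fill the fork, it is not dominated by both $b$ and $c$, and so it is not dominated by $u$ either. Hence $\pi(A_{\ge y})$ is trivial, $\la b\ra$ or $\la c\ra$. For $\alpha\in\PI_\G$, the element $\pi(\alpha(y))$ lies in this group and is trivial in homology, so it is trivial. Thus $\PI_\G$ preserves $\ker\pi$, and we obtain a homomorphism $\PI_\G\to\PI_3$. Its image contains $\phi_{u,[b^k,c]}$ for all $k$. By Lemma~\ref{three}, the space $H_1(\PI_\G;\Q)$ is infinite-dimensional.
\end{proof}

\end{document}
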